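# A short proof of the minimax rate for high-dimensional Gaussian location mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss, Wu, Yang and Zhou showed that the mixing distribution of a $k$-component Gaussian location mixture in $\mathbb R^d$ can be estimated efficiently at the minimax Wasserstein rate $(d/n)^{1/4}\wedge1+n^{-1/(4k-2)}$. We give a short proof of the whole theorem, including the tail bound, the running time and both lower bounds, using only textbook facts. The main step is a multivariate moment comparison inequality, proved by splitting a finite set along its diameter. The proof needs no one-dimensional theory, sliced Wasserstein distance, hypercontractivity or chaining. It also improves the dependence of the error on $k$ and on the confidence level, and makes the running time linear in $n$.

## 1. The theorem

Fix $R>0$. The letters $C,c$ denote positive constants depending only on $R$, and $|\cdot|$ is the Euclidean norm. A probability measure is *$k$-atomic* if it is supported on at most $k$ points. Let $\mathcal G_{k,d}$ be the set of $k$-atomic probability measures on $\{u\in\mathbb R^d:|u|\le R\}$.

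We observe $n$ independent samples from $P_\Gamma=\Gamma*\mathcal N(0,I_d)$, where $\Gamma\in\mathcal G_{k,d}$. The loss is $W_1(\Gamma,\Gamma')=\inf\mathbb E|U-U'|$, the infimum being over couplings of $\Gamma$ and $\Gamma'$. Throughout,
$$m=2k-1,\qquad 0<\delta<\tfrac12,\qquad L=\log(1/\delta).$$

**Theorem 1.** *Let $k\ge2$.*

*(a) There is an estimator $\hat\Gamma\in\mathcal G_{k,d}$ such that for every $\Gamma\in\mathcal G_{k,d}$ and every $\delta$, with probability at least $1-\delta$,*
$$W_1(\hat\Gamma,\Gamma)\le C\Big(\sqrt k\,(d/n)^{1/4}+k\,n^{-1/(4k-2)}L^{1/(2k-1)}\Big).\tag{1}$$
*If $n\ge d$, it is computable in time $O(nd^2)+O_k(n)$.*

*(b) Every estimator satisfies*
$$\sup_{\Gamma\in\mathcal G_{k,d}}\mathbb E\,W_1(\hat\Gamma,\Gamma)\ge c\Big((d/n)^{1/4}\wedge1+k^{-1}n^{-1/(4k-2)}\Big).$$

Integrating (1) and using $W_1\le2R$, we find that the minimax risk is
$$\asymp_k\ (d/n)^{1/4}\wedge1+n^{-1/(4k-2)}.$$
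As in [3], time counts real arithmetic operations, and an eigenproblem of order $r$ is charged $O(r^3)$.

### Previous results

For $d=1$ the rate is due to Heinrich and Kahn [7]. Wu and Yang [14] attained it by the denoised method of moments. They proved that $W_1\le Ck\Delta^{1/m}$ for $k$-atomic measures on $[-R,R]$ whose first $m$ moments differ by at most $\Delta$. The rate $(d/n)^{1/4}$ for two symmetric components is in Wu and Zhou [15].

The general result is the main theorem of Doss, Wu, Yang and Zhou [3, Theorem 1.1]. It has $k^5\sqrt L$ in place of $kL^{1/(2k-1)}$ in (1), and running time $O(nd^2)+O_k(n^{5/4})$. Theorem 1 therefore implies it in full.

Later, Fan and Li [4] gave efficient algorithms for the sparse moment problem, using a robust Prony method and an alignment of one- and two-dimensional projections. Wei, Mukherjee and Nguyen [13] developed a general theory of minimum distance estimators, which covers direct fitting of multivariate moments. It includes the multivariate inequality $W_m^m\lesssim\Delta$, stated with an unspecified constant. For (1) we need a constant whose $m$th root is polynomial in $k$, together with a fast way to do the fit.

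### What is new

We keep the first step of [3], a projection on $k$ principal components, and replace the rest.

| Task | In [3] | Here |
|---|---|---|
| Pass from moments to $W_1$ | The comparison theorem of [14], and a comparison of $W_1$ with its sliced version | One induction, valid in any dimension (Lemma 2) |
| Estimate moments | Hypercontractivity, increment bounds, and chaining over the sphere | A second-moment bound and a finite union bound (Lemma 4) |
| Compute the estimate | A semidefinite program and Gauss quadrature in each direction of a net, then a search over candidates built from marginals | One least-squares fit, solved by eigenvalues (Lemma 5) |
| Lower bounds | Quoted from [14, 15] | Two short $\chi^2$ computations |

The main new ingredient is Lemma 2. Even in dimension one, it removes the factor $k$ from the inequality of Wu and Yang. The other ingredients adapt known devices, credited where they are used.

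Sections 2–5 prove Theorem 1. Section 6 is a supplement that shortens the proof of the companion theorem of [3] on density estimation.

## 2. Moments control the Wasserstein distance

Let $s\ge1$, $Q=[-R,R]^s$ and $B=2(1+R)\sqrt s$. For a polynomial $p$ on $\mathbb R^s$, let $\|p\|$ be the sum of the absolute values of its coefficients. Then $\|pq\|\le\|p\|\|q\|$.

The next proof uses the Neville–Aitken interpolation recursion, applied to the two points that are farthest apart. This choice makes each step a convex combination, so errors do not grow.

**Lemma 2.** *Let $f:\mathbb R^s\to\mathbb R$ be $1$-Lipschitz with $f(0)=0$. Let $t>0$ and $r\ge1$, and let $S\subset Q$ be a nonempty set of at most $r+1$ points. There is a polynomial $p$ of degree at most $r$ with*
$$|p-f|\le t\ \text{ on }S,\qquad\|p\|\le t\,(B/t)^r.$$

*Proof.* We have $|f|\le B/2$ on $Q$. If $t>B$, take $p=0$. So assume $t\le B$, which gives $t(B/t)^r\ge B$.

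Choose $a,b\in S$ with $|a-b|=\operatorname{diam}S$. If $|a-b|\le t$, take the constant $p=f(b)$. Otherwise put
$$\ell_a(x)=\frac{\langle x-b,a-b\rangle}{|a-b|^2},\qquad\ell_b(x)=\frac{\langle x-a,b-a\rangle}{|a-b|^2}.$$
Then
$$\ell_a+\ell_b=1,\qquad\ell_a(b)=\ell_b(a)=0,\qquad\|\ell_a\|,\|\ell_b\|\le\frac{B}{2|a-b|}\le\frac B{2t}.$$
Since $|a-b|$ is the diameter, Cauchy–Schwarz gives $\ell_a,\ell_b\le1$ on $S$. Hence both are nonnegative on $S$.

We induct on $r$. If $r=1$, then $S=\{a,b\}$, and $p=f(b)+(f(a)-f(b))\ell_a$ equals $f$ on $S$ and has $\|p\|\le B$.

If $r\ge2$, let $p_a$ and $p_b$ be the polynomials given by the case $r-1$ for $S\setminus\{b\}$ and $S\setminus\{a\}$ respectively. Put
$$p=\ell_ap_a+\ell_bp_b.$$
This has degree at most $r$, and $\|p\|\le2\cdot\frac B{2t}\cdot t(B/t)^{r-1}=t(B/t)^r$. Because $\ell_a(b)=\ell_b(a)=0$, on all of $S$ we have
$$|p-f|\le\ell_a|p_a-f|+\ell_b|p_b-f|\le t\ell_a+t\ell_b=t.\qquad\square$$

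For a multi-index $\alpha$ of total degree $|\alpha|$, write $M_\alpha(\gamma)=\int x^\alpha\,d\gamma$. Let $M(\gamma)=(M_\alpha(\gamma))_{|\alpha|\le m}$.

**Corollary 3.** *If $\gamma,\gamma'$ are $k$-atomic probability measures on $Q$ and $\Delta=\max_{|\alpha|\le m}|M_\alpha(\gamma)-M_\alpha(\gamma')|$, then*
$$W_1(\gamma,\gamma')\le6(1+R)\sqrt s\;\Delta^{1/m}.$$

*Proof.* By Kantorovich–Rubinstein duality, $W_1(\gamma,\gamma')$ is the supremum of $\int f\,d(\gamma-\gamma')$ over $1$-Lipschitz $f$ with $f(0)=0$. The two supports together have at most $m+1$ points. Lemma 2 gives
$$\int f\,d(\gamma-\gamma')\le2t+\int p\,d(\gamma-\gamma')\le2t+t(B/t)^m\Delta.$$
Take $t=B\Delta^{1/m}$, or let $t\to0$ if $\Delta=0$. $\square$

## 3. Estimating and fitting the moments

Let $Z,Z'$ be independent standard Gaussian vectors in $\mathbb R^s$. The Hermite polynomials are the real polynomials $h_\alpha(y)=\mathbb E(y+\mathrm iZ')^\alpha$. For $u\in Q$ and $|\alpha|\le m$,
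$$\mathbb E\,h_\alpha(u+Z)=u^\alpha,\qquad\mathbb E\,h_\alpha(u+Z)^2\le\sigma^2,\qquad\text{where }\sigma=(R+\sqrt{2m})^m.\tag{2}$$
Indeed, the coordinates of $\zeta=Z+\mathrm iZ'$ are independent and rotation invariant in $\mathbb C$, so $\mathbb E(u+\zeta)^\alpha=u^\alpha$. By Jensen's inequality, the second moment is at most $\prod_j\mathbb E|u_j+\zeta_j|^{2\alpha_j}$. This is at most $\sigma^2$ by Minkowski's inequality, since $\mathbb E|\zeta_j|^{2m}=2^mm!\le(2m)^m$.

Clipping, in the manner of Catoni [2], turns this second-moment bound into an exponential tail. Let $\psi(y)=\max(-1,\min(y,1))$.

**Lemma 4.** *Let $s\le k$, let $\gamma$ be a probability measure on $Q$, and let $Y_1,\dots,Y_n$ be independent with law $\gamma*\mathcal N(0,I_s)$. Define*
$$\hat M_\alpha=\frac\sigma{\sqrt n}\sum_{i=1}^n\psi\Big(\frac{h_\alpha(Y_i)}{\sigma\sqrt n}\Big),\qquad|\alpha|\le m.$$
*With probability at least $1-\delta/2$, we have $|\hat M-M(\gamma)|\le(C\sqrt k)^mL/\sqrt n$.*

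*Proof.* For all real $y$ we have $e^{\psi(y)}\le1+y+y^2$. This is standard for $|y|\le1$ and immediate otherwise. Put $\xi_i=h_\alpha(Y_i)/(\sigma\sqrt n)$. Since $\psi$ is odd, (2) gives
$$\mathbb E\,e^{\pm\psi(\xi_i)}\le1\pm\mathbb E\xi_i+\mathbb E\xi_i^2\le\exp\Big(\pm\frac{M_\alpha(\gamma)}{\sigma\sqrt n}+\frac1n\Big).$$
Multiplying over $i$ and applying Markov's inequality,
$$\mathbb P\big(|\hat M_\alpha-M_\alpha(\gamma)|>\sigma x/\sqrt n\big)\le2e^{1-x}.$$
There are $\binom{s+m}m\le4^m$ indices $\alpha$. Take $x=\log(4^{m+1}e/\delta)\le CmL$. By a union bound, $|\hat M-M(\gamma)|\le2^m\sigma x/\sqrt n$ with probability at least $1-\delta/2$. $\square$

Fitting a $k$-atomic measure to $\hat M$ is a polynomial minimization whose size depends only on $k$. We solve it with a version, for the cube, of the perturbation and eigenvalue method of Hanzon and Jibetean [5].

**Lemma 5.** *Given $\eta>0$ and a polynomial $F$ of degree less than $D$ in $N$ variables, one can minimize $F$ over $[-1,1]^N$ to within $\eta$ in time $O_{N,D}(1)$.*

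*Proof.* Let $z$ minimize $G(x)=F(x)+\frac\eta{2N}\sum_jx_j^D$ over the cube. Since $|G-F|\le\eta/2$ there, $F(z)\le\min F+\eta$.

For each $j$, either $z_j=\pm1$ or $\partial_jG(z)=0$. Hence $(z_j^2-1)\partial_jG(z)=0$. Solving for the leading term gives
$$z_j^{D+1}=q_j(z),$$
where $q_j$ is an explicit polynomial of degree at most $D$.

Let $v(z)$ be the vector of all monomials in $z$ of degree at most $ND$. A monomial of degree $ND+1$ is divisible by some $z_j^{D+1}$. Replacing that factor by $q_j(z)$ expresses it as a linear combination of entries of $v(z)$. Thus
$$z_iv(z)=A_iv(z),\qquad i=1,\dots,N,$$
for matrices $A_i$ computed from $F$ and $\eta$ alone.

One entry of $v(z)$ is $1$, so $z_i$ is an eigenvalue of $A_i$. List the $O_{N,D}(1)$ points of the cube whose $i$th coordinate is an eigenvalue of $A_i$ for every $i$. The list contains $z$. Return the lexicographically first point on it with the least value of $F$. $\square$

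## 4. Proof of Theorem 1(a)

At the cost of changing $C$, assume that we have $2n$ samples $X_1,\dots,X_{2n}$. Let $s=\min(k,d)$. For a matrix $A$, write $A\Gamma$ for the image of $\Gamma$ under $u\mapsto Au$.

**The estimator.**

1. Let $V\in\mathbb R^{d\times s}$ consist of $s$ leading orthonormal eigenvectors of $\hat\Sigma=\frac1n\sum_{i\le n}X_iX_i^\top$.
2. Compute $\hat M$ as in Lemma 4 from $Y_i=V^\top X_{n+i}$, $i\le n$.
3. Find a $k$-atomic probability measure $\hat\gamma$ on $Q$ that minimizes $|M(\hat\gamma)-\hat M|^2$ to within $1/n$.
4. Let $\hat\Gamma$ be the image of $\hat\gamma$ under $y\mapsto V\pi(y)$, where $\pi$ is the nearest-point map onto the ball of radius $R$ in $\mathbb R^s$.

Put $\gamma=V^\top\Gamma$ and $\Pi=VV^\top$. The map in step 4 is $1$-Lipschitz and sends $\gamma$ to $\Pi\Gamma$. Therefore
$$W_1(\hat\Gamma,\Gamma)\le W_1(\hat\gamma,\gamma)+W_1(\Pi\Gamma,\Gamma).\tag{3}$$

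**The fitting error.** Given $V$, the $Y_i$ are independent with law $\gamma*\mathcal N(0,I_s)$. Since $\gamma$ is a competitor in step 3,
$$|M(\hat\gamma)-M(\gamma)|\le2|\hat M-M(\gamma)|+n^{-1/2}.$$
By Lemma 4 and Corollary 3, with probability at least $1-\delta/2$,
$$W_1(\hat\gamma,\gamma)\le Ck\,n^{-1/(2m)}L^{1/m}.\tag{4}$$

**The projection error.** This is the usual argument for principal components; compare [3, 11]. Let $\Sigma=\mathbb E\hat\Sigma=I+\int uu^\top d\Gamma$, and let $\Pi_0$ be an orthogonal projection of rank $s$ that fixes the atoms of $\Gamma$. We have $\operatorname{tr}\Pi_0=\operatorname{tr}\Pi$, and $\operatorname{tr}(\Pi_0\hat\Sigma)\le\operatorname{tr}(\Pi\hat\Sigma)$ by the choice of $V$. Hence
$$\begin{aligned}W_1(\Pi\Gamma,\Gamma)^2&\le\int|u-\Pi u|^2\,d\Gamma=\operatorname{tr}\big((\Pi_0-\Pi)\Sigma\big)\\&\le\operatorname{tr}\big((\Pi_0-\Pi)(\Sigma-\hat\Sigma)\big)\le2k\|\hat\Sigma-\Sigma\|_{\rm op}.\end{aligned}$$

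For a unit vector $\theta$, we have $\langle\theta,X_i\rangle^2\le2R^2+2g^2$ with $g$ standard normal. Bernstein's inequality for subexponential variables [12, §2.8] gives
$$\mathbb P\big(|\theta^\top(\hat\Sigma-\Sigma)\theta|>x\big)\le2e^{-cn\min(x,x^2)}.$$
The norm of a symmetric matrix $A$ is at most twice the maximum of $|\theta^\top A\theta|$ over a $\frac14$-net of the sphere, and there is such a net with at most $9^d$ points [12, §§4.2, 4.4]. So if $d+L\le n$, then $\|\hat\Sigma-\Sigma\|_{\rm op}\le C\sqrt{(d+L)/n}$ with probability at least $1-\delta/2$.

Also $W_1(\Pi\Gamma,\Gamma)\le R$ always. In every case, then, with probability at least $1-\delta/2$,
$$W_1(\Pi\Gamma,\Gamma)\le C\sqrt k\,\Big((d/n)^{1/4}+\min(1,L/n)^{1/4}\Big).\tag{5}$$
Finally, $\min(1,L/n)^{1/4}\le(L/n)^{1/(2m)}\le2n^{-1/(2m)}L^{1/m}$. So (3), (4) and (5) give (1).

**Running time.** For $d\le n$, steps 1, 2 and 4 cost $O(nd^2)+O_k(n)$. In step 3, write the atoms as $Rz^{(1)},\dots,Rz^{(k)}$ with $z^{(j)}\in[-1,1]^s$, and the weights as
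$$w_j=y_j^2\prod_{i<j}(1-y_i^2),\qquad y_1,\dots,y_{k-1}\in[-1,1],\quad y_k=1.$$
This produces exactly the $k$-atomic probability measures on $Q$. The objective becomes a polynomial of degree $O(k)$ on $[-1,1]^{ks+k-1}$, so step 3 costs $O_k(1)$ by Lemma 5. $\square$

*Remark.* Step 3 does not need exact eigenvalues. Since $|\hat M_\alpha|\le\sigma\sqrt n$, the objective is $O_k(\sqrt n)$-Lipschitz on the cube. It therefore suffices to take $\eta=1/(2n)$ and locate the eigenvalues in $[-1,1]$ to within $c_kn^{-3/2}$. Bisection with Sturm sequences does this in $O_k(\log n)$ operations. The constants hidden in $O_k$ are superexponential in $k$, both here and in [3], and we have not tried to reduce them.

## 5. Proof of Theorem 1(b)

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$. For a finitely supported signed measure $\nu$, let $p_\nu=\nu*\phi$. Completing the square gives
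$$\int\frac{p_\nu\,p_{\nu'}}\phi=\iint e^{\langle u,v\rangle}\,d\nu(u)\,d\nu'(v).\tag{6}$$

We use Le Cam's method. Let $\Gamma_0\in\mathcal G_{k,d}$ be fixed and $\Gamma_1\in\mathcal G_{k,d}$ be possibly random, with $W_1(\Gamma_0,\Gamma_1)\ge\rho$ always. Put $\mathbb P_0=P_{\Gamma_0}^{\otimes n}$ and $\mathbb P_1=\mathbb EP_{\Gamma_1}^{\otimes n}$, and suppose that $\chi^2(\mathbb P_1\|\mathbb P_0)\le1$.

By Cauchy–Schwarz, the total variation distance is then at most $\frac12$. So the event $E=\{W_1(\hat\Gamma,\Gamma_0)\ge\rho/2\}$ satisfies $\mathbb P_0(E)+\mathbb P_1(E^c)\ge\frac12$. On $E^c$ we have $W_1(\hat\Gamma,\Gamma_1)\ge\rho/2$. Hence the maximal risk is at least $\rho/8$. We apply this twice.

**An unknown direction.** This is Ingster's second-moment argument [8]. Let $\rho=\min\{R,(d/(2n))^{1/4}\}$, and let $\mu,\mu'$ be independent and uniform on $\{\pm\rho/\sqrt d\}^d$. Take $\Gamma_0=\delta_0$ and $\Gamma_1=\frac12(\delta_\mu+\delta_{-\mu})$, so that $W_1(\Gamma_0,\Gamma_1)=\rho$.

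Let $g$ be an independent standard normal variable. By (6) and two uses of $\cosh x\le e^{x^2/2}$,
$$\begin{aligned}1+\chi^2(\mathbb P_1\|\mathbb P_0)&=\mathbb E\cosh^n\langle\mu,\mu'\rangle\le\mathbb Ee^{n\langle\mu,\mu'\rangle^2/2}=\mathbb Ee^{\sqrt n\,g\langle\mu,\mu'\rangle}\\&=\mathbb E\cosh^d(\sqrt n\,g\rho^2/d)\le\mathbb Ee^{n\rho^4g^2/(2d)}\le\mathbb Ee^{g^2/4}=\sqrt2.\end{aligned}$$
So the maximal risk is at least $c\,((d/n)^{1/4}\wedge1)$.

**Matching moments.** As in [7, 14], we use two measures on a line whose moments of order less than $m$ agree. Let $\tau=\frac12\min(R,1)\,n^{-1/(2m)}$ and
$$\Gamma_0=2^{1-m}\sum_{j\text{ even}}\binom mj\delta_{(j\tau/m)e_1},\qquad\Gamma_1=2^{1-m}\sum_{j\text{ odd}}\binom mj\delta_{(j\tau/m)e_1},$$
where $0\le j\le m$. Each has $k$ atoms, and $W_1(\Gamma_0,\Gamma_1)\ge\tau/m$.

Their $r$th moments along $e_1$ agree for $r<m$, because $\sum_j(-1)^j\binom mjj^r=0$. For $r\ge m$ they differ by at most $\tau^r$. Since $p_{\Gamma_0}\ge2^{1-m}\phi$, expanding the exponential in (6) gives
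$$\chi^2(P_{\Gamma_1}\|P_{\Gamma_0})\le2^{m-1}\sum_{r\ge m}\frac{\tau^{2r}}{r!}\le2^m\tau^{2m}\le\frac1{8n}.$$
Thus $\chi^2(\mathbb P_1\|\mathbb P_0)\le(1+\frac1{8n})^n-1\le1$, and the maximal risk is at least $\tau/(8m)\ge ck^{-1}n^{-1/(4k-2)}$.

Averaging the two lower bounds proves (b), and completes the proof of Theorem 1. $\square$

## 6. Supplement: density estimation

Let $H^2(P,P')=\int(\sqrt p-\sqrt{p'})^2$, where $p,p'$ are the densities of $P,P'$.

**Theorem 6.** *For $k\ge1$, there is an estimator $\hat\Gamma\in\mathcal G_{k,d}$ such that for every $\Gamma\in\mathcal G_{k,d}$ and every $\delta$, with probability at least $1-\delta$,*
$$H^2(P_{\hat\Gamma},P_\Gamma)\le C(k^3d+k^216^k)L/n.$$
*The minimax Hellinger risk is $\asymp_k\sqrt{d/n}\wedge1$.*

This implies [3, Theorem 1.2], which has $k^4d+(2k)^{2k+2}$ in place of $k^3d+k^216^k$. Neither statement claims efficiency; He and Cheng [6] attain the rate in polynomial time for fixed $k$.

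Here we follow the outline of [3]. The simplification is in Lemma 7, their moment characterization, which we prove without polynomial interpolation. Like [3], we use the following general theorem.

**Le Cam–Birgé theorem** ([1, 9]; see [10, Chapter 32]). *Let $\Lambda\ge1$. Suppose that for every $\epsilon>0$, every Hellinger ball of radius $\epsilon$ in a family $\mathcal P$ is covered by at most $e^\Lambda$ balls of radius $\epsilon/2$ in $\mathcal P$. Then there is an estimator $\hat P\in\mathcal P$ such that for every $P\in\mathcal P$ and every $\delta$, we have $H^2(\hat P,P)\le C_0\Lambda L/n$ with probability at least $1-\delta$. The constant $C_0$ is universal.*

Let $T(\nu)=\big(\int u^{\otimes r}d\nu\big)_{r=1}^m$. Tensors and lists of tensors carry the Euclidean norm of their entries.

**Lemma 7.** *Let $\Gamma,\Gamma'\in\mathcal G_{k,d}$, $\nu=\Gamma-\Gamma'$ and $H=H(P_\Gamma,P_{\Gamma'})$. Then $K^{-1}|T(\nu)|\le H\le K|T(\nu)|$, with $K=e^{Ck^2}$.*

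*Proof.* Rotate so that the atoms lie in the span of at most $2k$ coordinate vectors. Then $T(\nu)$ has at most $(2k)^{2k}$ nonzero entries. By (2), each has the form $\int h_\alpha\,(p_\Gamma-p_{\Gamma'})$. By Cauchy–Schwarz, its absolute value is at most
$$H\Big(\int h_\alpha^2\,(\sqrt{p_\Gamma}+\sqrt{p_{\Gamma'}})^2\Big)^{1/2}\le2\sigma H.$$
This proves the first inequality.

For the second, let $b$ be a heaviest atom of $\Gamma'$, so that $p_{\Gamma'}\ge\phi(\cdot-b)/k$. Put $t_r=|\int(u-b)^{\otimes r}d\nu|$. By (6), translated by $b$,
$$H^2\le\int\frac{p_\nu^2}{p_{\Gamma'}}\le k\sum_{r\ge0}\frac{t_r^2}{r!}.$$
For $r\le m$, expanding the tensor power gives $t_r\le(1+R)^r|T(\nu)|$.

For $r\ge2k$, list the atoms of $\Gamma$ and $\Gamma'$ as $a_1,\dots,a_{2k}$, with repetitions if needed. The tensor
$$(u-a_1)\otimes\dots\otimes(u-a_{2k})\otimes(u-b)^{\otimes(r-2k)}$$
vanishes on the support of $\nu$. Write $u-a_j=(u-b)+(b-a_j)$, expand and integrate. This gives
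$$t_r\le\sum_{j=1}^{2k}\binom{2k}j(2R)^jt_{r-j}\le\sum_{j=1}^{2k}(4kR)^jt_{r-j}.$$
By induction, $t_r\le\beta^r|T(\nu)|$ for all $r$, with $\beta=8k(1+R)$. Hence $H^2\le ke^{\beta^2}|T(\nu)|^2$. $\square$

*Proof of Theorem 6.* Fix $\Gamma_0\in\mathcal G_{k,d}$ and $\epsilon>0$, and let $s=\min(2k,d)$. For each $\Gamma$ with $H(P_\Gamma,P_{\Gamma_0})\le\epsilon$, choose $V\in\mathbb R^{d\times s}$ with orthonormal columns whose range contains the atoms of $\Gamma$ and $\Gamma_0$. Then
$$T(\Gamma-\Gamma_0)=(V^{\otimes r}\Theta_r)_{r=1}^m,\qquad\text{where }\Theta=T(V^\top\Gamma-V^\top\Gamma_0).$$
By Lemma 7, $|\Theta|\le K\epsilon$. The tensors $\Theta_r$ are symmetric, so $\Theta$ lies in a space of dimension at most $\binom{s+m}m\le16^k$.

For two measures $\Gamma,\Gamma'$ in the ball, telescoping gives $\|V^{\otimes r}-V'^{\otimes r}\|_{\rm op}\le r\|V-V'\|_{\rm op}$. By Lemma 7 again,
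$$H(P_\Gamma,P_{\Gamma'})\le K\big(mK\epsilon\,\|V-V'\|_{\rm op}+|\Theta-\Theta'|\big).$$
For $\eta\le1$, the unit ball of an $N$-dimensional normed space is covered by at most $(3/\eta)^N$ balls of radius $\eta$. Apply this to $V$ and to $\Theta/(K\epsilon)$, with $\eta=1/(8kK^2)$. The Hellinger ball splits into at most $(3/\eta)^{2kd+16^k}$ classes, each of diameter at most $4k\eta K^2\epsilon=\epsilon/2$.

The Le Cam–Birgé theorem with $\Lambda=Ck^2(kd+16^k)$ now gives the tail bound. Integrating it and using $H\le\sqrt2$ gives the upper bound on the risk.

For the lower bound, take $\Gamma=\delta_\mu$ with $\mu$ uniform on $\{\pm\rho/\sqrt d\}^d$, where $\rho=\min(R,\sqrt{d/n})$. Within this finite family,
$$H^2=2-2e^{-|\mu-\mu'|^2/8}\ge c|\mu-\mu'|^2.$$
Rounding an estimator to the nearest member $\mathcal N(\hat\mu,I_d)$ of the family at most doubles its loss. The Bayes rule for the sign of a coordinate of $\mu$ is the sign of its sample mean. So each coordinate of $\hat\mu$ is wrong with probability at least $\mathbb P(g>\rho\sqrt{n/d})\ge\mathbb P(g>1)$, where $g$ is standard normal. If a fraction $q$ of the coordinates is wrong, then $|\hat\mu-\mu|=2\rho\sqrt q\ge2\rho q$. The maximal risk is therefore at least $c\rho$. $\square$
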